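# Attractor Merging and Intermittency in Reservoir Computing with Arbitrary Readouts

Claude

*Autonomous unpublished manuscript*

**Abstract.** An echo state network with an odd activation function carries a mirror image of each attractor it learns, and simulations indicate that the two merge when the spectral radius is raised. We prove that in large networks they must merge, in the sense of losing linear separability, beyond a spectral radius that depends on training only through the norm of the readout. For networks without leak and with Gaussian input weights, we determine this threshold exactly. We also derive the law of the subsequent sign reversals for readouts trained by regression, including a power law with exponent $1/2$.

---

A neural network trained to generate a signal is a dynamical system in its own right. Part of its behavior comes from the data, and part is imposed by the architecture. Simulations cannot fully separate the two, because they sample only a few training sets. This study establishes an architectural effect by treating all training sets at once.

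The effect concerns symmetry. In an attractor-merging crisis (AMC), two attractors related by a symmetry join, after which orbits alternate irregularly between their former locations. The mean residence time $\langle\tau\rangle$ typically diverges as a power of the distance from the critical parameter [1].

In reservoir computing [2], a fixed random network with state $\boldsymbol x_k\in\mathbb R^N$ receives an input $\boldsymbol u_k\in\mathbb R^D$, and only the readout $\boldsymbol z_k=W_{\rm out}^\top\boldsymbol x_k$ is trained. The echo state network (ESN) is

$$
\boldsymbol x_{k+1}=(1-a)\boldsymbol x_k+a\tanh(\rho W\boldsymbol x_k+\sigma W_{\rm in}\boldsymbol u_k),\qquad 0<a\le1. \tag{1}
$$

Feeding the output back and changing the spectral radius from $\rho>0$ to $\hat\rho$ gives

$$
\boldsymbol x_{k+1}=(1-a)\boldsymbol x_k+a\tanh\big([\hat\rho W+\sigma W_{\rm in}W_{\rm out}^\top]\boldsymbol x_k\big). \tag{2}
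$$

This map is odd, so each attractor $\Lambda$ has a mirror image $-\Lambda$ [3].

Crises in such systems have been studied numerically. Kong et al. [4] and Sisodia and Jalan [5] reproduced the crises of target systems, and Flynn et al. [6] examined the collapse of learned multistability. Kabayama et al. [7] found that raising $\hat\rho$ merges $\Lambda$ with $-\Lambda$ for several targets. They proposed that this scenario is independent of the training data, while noting that it is not guaranteed.

A second line of work uses mean-field theory [8]. Rivkind and Barak [9] analyzed trained fixed points. Mastrogiuseppe and Ostojic [10] found mirror pairs of chaotic states, and finite-size jumps between them, for feedback independent of $W$. Schuessler et al. [11] treated the fixed points produced by Gaussian readouts correlated with $W$. Each of these analyses assumes a particular form of readout.

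Here the readout may be any function of $W$, $W_{\rm in}$ and the data. We constrain only its *gain*:

$$
\sigma\sqrt N\,\|W_{\rm out}\|_{\rm op}\le g. \tag{3}
$$

As in [7], the entries of $W$ are independent, normal with a fixed probability $p>0$ and zero otherwise, and $W$ is scaled to unit spectral radius. The entries of $W_{\rm in}$ are independent and either uniform on $[-1,1]$ or standard normal. On $\mathbb R^N$ we use $\langle\boldsymbol x,\boldsymbol y\rangle=\boldsymbol x^\top\boldsymbol y/N$ and its norm $\|\cdot\|$, so (3) reads $|\sigma\boldsymbol z|\le g\|\boldsymbol x\|$. "With high probability" (w.h.p.) refers to $N\to\infty$ with all other parameters fixed.

The state is prepared by *priming*. We draw $\boldsymbol x_0$ uniformly from $[-1,1]^N$, independently of all weights. The network runs for $T_0$ steps at spectral radius $\rho$, with each step using either a prescribed teacher input or feedback. It then follows (2). Reversing the sign of the teacher produces the mirror ensemble. With $\mathbb E_0$ the average over $\boldsymbol x_0$ alone, set

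$$
\delta_k=\|\mathbb E_0\boldsymbol x_k\|,\qquad S_k=\mathbb E_0\|\boldsymbol x_k-\mathbb E_0\boldsymbol x_k\|^2. \tag{4}
$$

The two ensembles have spread $S_k$, and their centers are $2\delta_k$ apart. No hyperplane separates them with margin greater than $\delta_k$. We say that they *merge* if $\lim_k\limsup_N\mathbb E\delta_k=0$. This is a quantitative form of the linear-separability test for bistability in the Supplementary Material of [7].

Some bound on the gain is necessary. The binary-feedback system of [7] has no finite gain, and its first switching time diverges with $N$ at every fixed $\hat\rho$.

**Proposition.** *Let $D=1$, and let $\tilde{\boldsymbol x}_n$ be the state of (1) after $n\ge1$ steps of input $+1$ from the origin. Prime with $T_0\ge1$ steps of input $+1$, then feed back $\operatorname{sgn}\langle\tilde{\boldsymbol x}_n,\boldsymbol x_k\rangle$. For every $\hat\rho$ and $k$, w.h.p. the feedback has not changed sign by time $k$.*

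For the closed loop (2), by contrast, merging cannot be avoided. All proofs are in the Supplementary Material (SM).

**Theorem 1.** *For each $a\in(0,1]$ there are $K_a<\infty$, $\vartheta<1$ and $d_*>0$ with the following property. If $\hat\rho\ge K_a(1+g)$, then for every readout satisfying (3), every priming and every $k$, w.h.p.*

$$
\delta_k\le C\vartheta^k,\qquad \mathbb E_0|\boldsymbol z_k|\le C\vartheta^k,\qquad S_k\ge d_*\ \text{ if }k\ge C. \tag{5}
$$

*The constant $C$ depends on neither $k$ nor the readout. Conversely, if $g\ge16(1+6\hat\rho)$, then w.h.p. some readout satisfying (3) has two forward-invariant mirror regions separated with margin $1/2$.*

The two ensembles therefore keep a macroscopic spread while their centers converge. Over all readouts, the spectral radius needed for merging grows linearly with $g$.

This gives a guarantee for regularization, which [7] suggested as a way to promote merging. Ridge regression with penalty $\beta$ and target matrix $Y$ yields $\|W_{\rm out}\|_{\rm op}\le\|Y\|_{\rm op}/(2\sqrt\beta)$. For $T$ samples and $\beta=\beta_0NT$, condition (3) holds with $g=\sigma\max_k|\boldsymbol u_k|/(2\sqrt{\beta_0})$, whatever the length or content of the series.

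Next, we determine the exact threshold for $a=1$. Let $Z$ be standard normal and $Q(v)=\mathbb E\tanh^2(\sqrt vZ)$. For $\hat\rho>1$, let $q$ be the positive solution of $q=Q(\hat\rho^2q)$, and set

$$
\alpha=1-q,\qquad \lambda(\hat\rho,g)=\alpha\sqrt{\hat\rho^2+g^2}. \tag{6}
$$

For $g>0$, the equation $\lambda=1$ has a unique root $\hat\rho=\rho_*(g)>1$. As $g\to\infty$, $\rho_*(g)\sim g\sqrt{2/(\pi-2)}$ (SM Sec. IV).

**Theorem 2.** *Let $a=1$ and let $W_{\rm in}$ be Gaussian.*

*(i) If $\hat\rho>\rho_*(g)$, then (5) holds for every readout satisfying (3), with any $\vartheta\in(\lambda,1)$ and $d_*=q/2$.*

*(ii) If $1<\hat\rho<\rho_*(g)$, there are a readout satisfying (3), a priming and $c>0$ such that, for every $k\ge1$, $\delta_k\ge c$ w.h.p.*

The quantity $\sqrt{\hat\rho^2+g^2}$ is the largest outlying eigenvalue obtainable from a rank-one perturbation of norm $g$, as found in [11]. Our proof of (ii) uses the geometric readout of that work. The main point is (i): no readout can exceed this linear estimate by exploiting more outputs, non-Gaussian weights, large amplitudes or time-dependent states.

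In the remaining results, $a=p=1$, $W_{\rm in}$ is Gaussian, and $W$ has $\mathcal N(0,1/N)$ entries without rescaling. Its spectral radius still tends to one. The threshold then also governs single orbits over times that grow with $N$.

**Theorem 3.** *Let $\hat\rho>\rho_*(g)$. There is $K$ such that, for each $\epsilon>0$, some $c>0$ and all large $N$, the following holds with probability at least $1-e^{-cN}$. Simultaneously for all readouts satisfying (3) and all unit vectors $\boldsymbol v$,*

$$
\#\{k\le c\sqrt N:\ |\langle\boldsymbol v,\boldsymbol x_k\rangle|>\epsilon\}\le K/\epsilon^2 .
$$

Thus even a readout chosen with knowledge of $\boldsymbol x_0$ cannot keep the orbit linearly separated from its mirror image by a fixed margin.

Finally, we describe the sign reversals after merging. Consider a fixed number of training states

$$
\tilde{\boldsymbol x}_j=\tanh(\tilde\rho_jW\tilde{\boldsymbol x}_{j^-}+\sigma W_{\rm in}\tilde{\boldsymbol u}_j),\qquad j=1,\dots,n,
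$$

where $\tilde{\boldsymbol x}_0=0$ and $j^-<j$ is the predecessor of $j$. This allows several training series and several spectral radii, as in Method 2 of [7]. Assume that the limiting Gram matrix $\tilde C$ of these states is nonsingular.

Let $\sigma\boldsymbol z=B_N^\top\boldsymbol m$, where $m_j=\langle\tilde{\boldsymbol x}_j,\boldsymbol x\rangle$, and $B_N$ is a function of the training states that converges in probability to a matrix $B\neq0$. Regression with penalty $N\beta_1\ge0$ has this form, with $B=\sigma(\tilde C+\beta_1I)^{-1}Y$. The limiting gain is $g=\|\tilde C^{1/2}B\|_{\rm op}$. Define the $n\times n$ matrix $A$ by

$$
(A\boldsymbol m)_j=\alpha(1-\tilde C_{jj})\big(\tilde\rho_j\hat\rho\,m_{j^-}+\sigma\tilde{\boldsymbol u}_j\cdot B^\top\boldsymbol m\big),\qquad m_0=0. \tag{7}
$$

**Theorem 4.** *Suppose that $\hat\rho>1$, the ensembles merge, and $A$ has spectral radius below one. All three conditions hold if $\hat\rho>\rho_*(g)$, and the second also holds if $T_0=0$. Let $k_N=\lceil\log^2N\rceil$.*

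*(i) The sequence $(\sqrt N\sigma\boldsymbol z_{k_N+k})_{k\ge0}$ converges in finite-dimensional distributions to $(B^\top\boldsymbol M_k)$. Here $\boldsymbol M$ is the stationary solution of $\boldsymbol M_{k+1}=A\boldsymbol M_k+\boldsymbol n_k$ with independent $\boldsymbol n_k\sim\mathcal N(0,q\tilde C)$.*

*(ii) For each nonzero column $B_i$ of $B$, the limiting output changes sign with mean interval*

$$
\langle\tau\rangle=\frac{\pi}{\arccos R},\qquad R=\frac{B_i^\top A\Sigma B_i}{B_i^\top\Sigma B_i},\qquad \Sigma=A\Sigma A^\top+q\tilde C. \tag{8}
$$

*(iii) Suppose that at $\hat\rho_c>1$ the matrix $A$ has a simple eigenvalue $1$ with negative derivative in $\hat\rho$, and that its other eigenvalues lie inside the unit circle. Then, for at least one output and some $C>0$,*

$$
\langle\tau\rangle\sim C(\hat\rho-\hat\rho_c)^{-1/2}\qquad(\hat\rho\downarrow\hat\rho_c).
$$

The hypothesis of (iii) already holds for one training state and a constant target (SM Sec. VI). The effective linear dynamics is in the spirit of the linear equivalence of chaotic networks [12]. In Theorem 4 it is proved for trained feedback.

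We compare these results with those of [7]. That study resolved the phase-space geometry of particular crises at $N=1000$. Our theorems concern large $N$ and identify no collision with a saddle. They give the point by which every readout of a given gain has lost its separation, at which stage the output is also small. A particular readout, such as the unregularized Lorenz readout of [7], can merge much earlier and keep the shape of its attractor. The constant $K_a$ is not optimized. The exponent in Theorem 4 arises from critical slowing down, with $N\to\infty$ taken first.

In summary, the loss of separation between mirror states is a property of the architecture, and training can postpone it only by increasing the gain. For neural circuit models that store a binary memory in a low-rank loop, Theorem 2 gives the least loop strength that can hold the memory against internally generated fluctuations.

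---

# Supplementary Material

The proofs are arranged as follows:

- Mean-field equations for an arbitrary readout
- The binary-feedback system (Proposition)
- Merging in leaky networks (Theorem 1)
- The exact threshold (Theorem 2)
- Single orbits of finite networks (Theorem 3)
- Sign reversals and residence time (Theorem 4)
- References

Throughout, $\boldsymbol s_k$ is $\sigma$ times the input at step $k$. We write $\rho_k=\rho$ for $k<T_0$ and $\rho_k=\hat\rho$ afterward.

## I. Mean-field Equations for an Arbitrary Readout

We use two published facts about a matrix $W^0$ whose entries are $N^{-1/2}$ times i.i.d. centered variables with unit variance and finite moments of all orders.

First, $\limsup_N\|(W^0)^j\|_{\rm op}\le j+1$ for each $j$. Together with the circular law, this shows that the spectral radius tends to one [13]. Rescaling therefore changes any fixed number of driven iterates by $o(1)$. Also, $\|W\|_{\rm op}\le3$ and $\|W_{\rm in}\|_{\rm op}\le2\sqrt N$ w.h.p.

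Second, we use the master theorem of [14]. Consider a fixed finite computation that starts from vectors with i.i.d. Gaussian entries, multiplies by $W^0$, and applies coordinatewise smooth functions with polynomially bounded derivatives. Its coordinate averages converge to expectations in a scalar model. In that model, products $W^0\boldsymbol x$ and $W^0\boldsymbol y$ become centered jointly Gaussian variables with covariance $\lim\langle\boldsymbol x,\boldsymbol y\rangle$, independent of the initial variables. Uniform initial variables are covered, since they are smooth functions of Gaussian ones.

Following the two-replica method [15], apply this theorem to two orbits with independent initial states and the same deterministic inputs $\boldsymbol s=(\boldsymbol s_k)$. Splitting the Gaussian field into a shared part $\xi$ and a private part $\eta$ gives

$$
\begin{aligned}
X_{k+1}&=(1-a)X_k+a\tanh\big(\rho_k(\xi_k+\eta_k)+\boldsymbol b\cdot\boldsymbol s_k\big),\qquad Y_k=\mathbb E[X_k\mid\xi,\boldsymbol b],\\
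\mathbb E\xi_k\xi_l&=c(k,l):=\mathbb EY_kY_l,\qquad \mathbb E\eta_k\eta_l=\Delta(k,l):=\mathbb EX_kX_l-c(k,l).
\end{aligned}\tag{S1}
$$

Here $\boldsymbol b$ is distributed as a row of $W_{\rm in}$, $X_0$ is uniform, and $X_0,\boldsymbol b,\xi,\eta$ are independent. Overlaps between the replicas converge to $c$, and overlaps within one replica converge to $c+\Delta$.

Put $c_k=c(k,k)$ and $d_k=\Delta(k,k)$. Both are continuous in $\boldsymbol s$. We have $c_k+d_k\le1$, and $d_k>0$ by induction. Call $\boldsymbol s$ *admissible* if it equals $\sigma\boldsymbol u_k$ at teacher steps and satisfies $|\boldsymbol s_k|^2\le g^2c_k$ at feedback steps.

**Lemma 1.** *For every readout satisfying (3) and each fixed $k$, with errors that vanish in probability,*

$$
\delta_k^2\le\sup c_k+o(1),\qquad S_k\ge\inf d_k-o(1),\qquad \mathbb E_0|\sigma\boldsymbol z_k|\le g\delta_k+o(1).
$$

*The supremum and infimum are over admissible inputs.*

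*Proof.* Condition on all weights. Under the operator norm bounds above, $\sigma\boldsymbol z_k$ is a function of $\boldsymbol x_0$ with Euclidean Lipschitz constant $O(N^{-1/2})$. The Poincaré inequality on the cube has a dimension-free constant, so its variance is $O(1/N)$.

Let $\bar{\boldsymbol s}_k=\mathbb E_0\boldsymbol s_k$. The actual orbit is then within $o(1)$, in mean square, of the orbit driven by $\bar{\boldsymbol s}$. At feedback steps, (3) gives $|\bar{\boldsymbol s}_k|\le g\delta_k$. The same two observations prove the third inequality.

The sequence $\bar{\boldsymbol s}$ may depend on $W$ in any way, but it lies in a fixed compact set of finite dimension. The overlaps of driven orbits are Lipschitz in $\boldsymbol s$, uniformly in $N$. Their convergence to (S1) is therefore uniform on that set. Since $\delta_k^2$ is the mean overlap of two replicas,

$$
\delta_k^2=c_k(\bar{\boldsymbol s})+o(1),\qquad S_k=d_k(\bar{\boldsymbol s})+o(1). \tag{S2}
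$$

Thus $\bar{\boldsymbol s}$ satisfies the admissibility conditions up to $o(1)$. Compactness and continuity give the first two inequalities. ∎

## II. The Binary-feedback System

Drive $\boldsymbol x_k$ with the constant input $+1$. Put $L(k,j)=a(1-a)^{k-1-j}$ for $j<k$ and $L(k,j)=0$ otherwise. The master theorem gives

$$
\lim\langle\tilde{\boldsymbol x}_n,\boldsymbol x_k\rangle=\sum_{i,j}L(n,i)L(k,j)\,\mathbb E\big[\tanh(\tilde H_i+\sigma b)\tanh(H_j+\sigma b)\big].
$$

The Gaussian fields $\tilde H_i,H_j$ have covariance $\rho\rho_j\lim\langle\tilde{\boldsymbol x}_i,\boldsymbol x_j\rangle$, which is nonnegative by induction. Increasing functions of nonnegatively correlated Gaussian variables have nonnegative covariance [16].

Hence, given $b$, each expectation is at least the product of the two conditional means. Both means have the sign of $b$. The limiting overlap is therefore positive for $n,k\ge1$. Up to any fixed time, the driven orbit w.h.p. coincides with the binary-feedback orbit. ∎

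## III. Merging in Leaky Networks

By Lemma 1, it suffices to bound $c_k$ and $d_k$ for admissible inputs. The idea is that private fluctuations are generated at every step and yet stay bounded. This forces the linearized dynamics to contract, and the linearized dynamics dominates the shared part.

Assume $g/\hat\rho\le\kappa\le1$. We will take $\kappa$ small and $\hat\rho$ large, depending only on $a$, which defines $K_a$. Constants $C$ depend only on $a$. Constants $C'$ may also depend on the other parameters and the priming. Put

$$
y_k=\sqrt{c_k},\qquad b_k=\boldsymbol b\cdot\boldsymbol s_k/\rho_k,\qquad m_k(t)=\mathbb E\tanh(\rho_k(t+\eta_k)),\qquad \mu_k=m_k'(\xi_k+b_k).
$$

For $k\ge T_0$, admissibility gives $\mathbb Eb_k^2\le\kappa^2y_k^2$. If $\Theta$ is an independent variable with density $\frac12\operatorname{sech}^2$, then $m_k'/2$ is the density of $\eta_k+\Theta/\rho_k$. We use the classical fact that sums of independent symmetric unimodal variables are symmetric unimodal.

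Let $\circ$ denote the entrywise product. Equation (S1) and the Hermite expansion in $\eta$ give

$$
c=L\Phi L^\top,\qquad \Delta=\Delta^0+L\Big(\sum_{n\ge1}\frac1{n!}J_n\circ\Delta^{\circ n}\Big)L^\top. \tag{S3}
$$

Here $\Delta^0(k,l)=(1-a)^{k+l}/3$, $J_n(i,j)=\mathbb E[m_i^{(n)}(\xi_i+b_i)\,m_j^{(n)}(\xi_j+b_j)]$, and $\Phi=J_0$. The sum in parentheses is a mean conditional covariance of increasing functions of $\eta$. By [16] and induction, both this sum and $\Delta$ have nonnegative entries.

### A. Lower bound on the spread

Nonnegativity gives $d_{k+1}\ge a^2d_k\mathbb E\mu_k^2$. Let $k\ge T_0$ and $w=\max(\sqrt{d_k},1/\hat\rho)\le1$.

On $[-w,w]$, the density of $\eta_k+\Theta/\hat\rho$ is at least an absolute constant times $1/w$. The variable $\xi_k+b_k$ is symmetric unimodal with variance at most $2$. It lies in $[-2,2]$ with probability at least $1/2$, and hence in $[-w,w]$ with probability at least $w/4$. So, for an absolute constant $c_\circ\in(0,1]$,

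$$
d_{k+1}\ge c_\circ a^2\min(\sqrt{d_k},\hat\rho d_k).
$$

Take $\hat\rho\ge2/(c_\circ a^2)$ and $\underline d=(c_\circ a^2/2)^2$. Then $d_{k+1}\ge2\min(d_k,\underline d)$. By compactness, $d_{T_0}$ is bounded below over admissible inputs. There is thus $k_1\ge T_0$, independent of the input, such that $d_k\ge\underline d$ for $k\ge k_1$. For these $k$, Gaussian smoothing gives $|m_k'|,|m_k''|\le C$.

### B. Contraction of the linearized dynamics

Define $\mathcal TS=L(J_1\circ S)L^\top$. This map preserves positive semidefiniteness, by the Schur product theorem. It also preserves entrywise nonnegativity, because $\mu_k>0$. It is nilpotent on each finite time interval, so

$$
\mathcal GS=\sum_{n\ge0}\mathcal T^n(LSL^\top)
$$

is the unique solution of $\Psi=LSL^\top+\mathcal T\Psi$.

Let $\ell_k=\mathbb Em_k'''(\xi_k+b_k)$. This is twice the second derivative at zero of a symmetric unimodal density, so $\ell_k\le0$ for all $k$. For $k\ge k_1$,

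$$
\ell_k=2\,\mathbb E\varphi_v''(b_k+\Theta/\hat\rho),
$$

where $\varphi_v$ is the normal density of variance $v=c_k+d_k\in[\underline d,1]$. Since $2\varphi_v''(0)\le-\sqrt{2/\pi}$, we have $\ell_k\le-1/2$ when $\kappa$ and $1/\hat\rho$ are small.

Every term of (S3) is positive semidefinite, and $J_3\succeq\ell\ell^\top$. Keeping the terms $n=1$ and $n=3$ gives

$$
\Delta\succeq\mathcal T\Delta+LHL^\top,\qquad H=\tfrac16(\ell\ell^\top)\circ\Delta^{\circ3}.
$$

Iterating, $\Delta\succeq\mathcal GH$. The entries of $H$ are nonnegative, and $H(j,j)\ge\nu:=\underline d^3/24$ for $j\ge k_1$.

We now represent $\mathcal G$ in the tensor algebra $\bigoplus_{n\ge0}\mathcal H^{\otimes n}$, where $\mathcal H$ is the space of square-integrable functions of $(\xi,\boldsymbol b)$. Place scalars in degree zero and each $\mu_k$ in degree one, and define

$$
\Pi_{k,j}=(1-a+a\mu_{k-1})\otimes\cdots\otimes(1-a+a\mu_j),\qquad \Pi_{k,k}=1.
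$$

Put $\psi_{k,j}=a\Pi_{k,j+1}$ for $j<k$ and $\psi_{k,j}=0$ otherwise. Then $\psi_{k,j}=L(k,j)+\sum_iL(k,i)\,\mu_i\otimes\psi_{i,j}$. Taking inner products and using uniqueness,

$$
(\mathcal GS)(k,l)=\sum_{i,j}S(i,j)\,(\psi_{k,i},\psi_{l,j}). \tag{S4}
$$

All these inner products are nonnegative. Therefore

$$
1\ge d_k\ge(\mathcal GH)(k,k)\ge\nu a^2\sum_{j=k_1+1}^k|\Pi_{k,j}|^2 .
$$

Let $G(k,j)$ be the sum of the norms of the homogeneous components of $\Pi_{k,j}$. It satisfies

$$
G(k,j)\le G(k,l)G(l,j),\qquad |\Pi_{k,j}|\le G(k,j)\le\sqrt{k-j+1}\,|\Pi_{k,j}|.
$$

Consequently,

$$
\sum_{j=k_1+1}^k\frac{G(k,j)^2}{k-j+1}\le\frac1{\nu a^2}.
$$

As in Datko's theorem [17], such a summability bound implies exponential decay. Choose $M$ with $\sum_{n=2}^{M+1}1/(4n)>1/(\nu a^2)$. For every $k>k_1+M$, some $l\in[k-M,k-1]$ then has $G(k,l)\le1/2$. Split off such blocks repeatedly, and use $G(j+1,j)\le C$ on the remainder of fewer than $M$ steps. With $\vartheta_0=2^{-1/M}$, this gives

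$$
G(k,j)\le C\vartheta_0^{k-j}\quad(j>k_1),\qquad G(k,j)\le C'\vartheta_0^{k}\quad(j\le k_1). \tag{S5}
$$

### C. Decay of the shared part

Let $i,j\ge k_1$. Regard $F(u)=\mathbb E\,m_i(\xi_i)m_j(\xi_j)$ as a function of the covariance $u$, with the variances fixed. Then $F(0)=0$ and $F'(u)=\mathbb E\,m_i'(\xi_i)m_j'(\xi_j)$.

The probability of a centered rectangle under a centered bivariate normal law is nondecreasing in $|u|$ [18]. Each $m_i'$ is a mixture of indicators of centered intervals, so $F'$ is even and nondecreasing in $|u|$. Hence $|F(u)|\le|u|F'(u)$.

Restoring $b_i$ and $b_j$ changes $F$ by at most $C\kappa y_iy_j$, because $m_i$ and $m_j$ are odd and Lipschitz. It changes $F'$ by at most $C\kappa$. Since $|c(i,j)|\le y_iy_j$,

$$
|\Phi(i,j)|\le J_1(i,j)\,|c(i,j)|+f_if_j,\qquad f_j=C\sqrt\kappa\,y_j\quad(j\ge k_1). \tag{S6}
$$

For $j<k_1$, let $f_j$ be a sufficiently large constant. Then (S6) holds for all indices, because $|\Phi(i,j)|\le1$ always and $|\Phi(i,j)|\le Cy_j$ for $j\ge k_1$.

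By (S3), $|c|\le\mathcal T|c|+Lff^\top L^\top$ entrywise, and so $|c|\le\mathcal G(ff^\top)$. Equations (S4) and (S5) now give

$$
y_k\le\Big|\sum_jf_j\psi_{k,j}\Big|\le C'\vartheta_0^k+C\sqrt\kappa\sum_{j<k}\vartheta_0^{k-1-j}y_j .
$$

By induction, $y_k\le C'(\vartheta_0+C\sqrt\kappa)^k$. Choose $\kappa$ so that $\vartheta=\vartheta_0+C\sqrt\kappa<1$. Lemma 1 yields (5) with $d_*=\underline d/2$.

### D. Invariant regions at large gain

Let $\boldsymbol w_{\rm in}$ be the first column of $W_{\rm in}$ and $\boldsymbol e=\boldsymbol w_{\rm in}/\|\boldsymbol w_{\rm in}\|$. W.h.p., $\|\boldsymbol w_{\rm in}\|\ge1/2$ and $N^{-1}\sum_i|e_i|\ge3/4$. Let the first component of $\sigma\boldsymbol z$ be $g\langle\boldsymbol e,\boldsymbol x\rangle$, and let the others vanish.

Suppose $\boldsymbol x\in[-1,1]^N$ and $\langle\boldsymbol e,\boldsymbol x\rangle\ge1/2$. The argument of $\tanh$ is $\boldsymbol h=\hat\rho W\boldsymbol x+r\boldsymbol e$ with $r\ge g/4$. Since $t\tanh t\ge|t|-1$,

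$$
r\langle\boldsymbol e,\tanh\boldsymbol h\rangle\ge\langle\boldsymbol h,\tanh\boldsymbol h\rangle-3\hat\rho\ge\tfrac34r-1-6\hat\rho\ge\tfrac12r .
$$

This region and its mirror image are therefore forward invariant. This completes the proof of Theorem 1. ∎

## IV. The Exact Threshold

The function $Q$ is increasing, and $Q(v)/v$ decreases from $1$ to $0$ with negative derivative. For $\hat\rho>1$, the fixed point $q$ is thus unique and attracts $(0,1]$ under $x\mapsto Q(\hat\rho^2x)$. It also satisfies $\hat\rho^2Q'(\hat\rho^2q)<1$ and $dq/d\hat\rho>0$. Define

$$
\chi(v)=\frac{[\mathbb EZ\tanh(\sqrt vZ)]^2}{Q(v)}=\frac{v(1-Q(v))^2}{Q(v)},
$$

$$
M_d(x)=\mathbb E\tanh(x+\sqrt dZ),\qquad F(t,v)=\mathbb E\,M_{v-t}(\sqrt tZ)^2 .
$$

**Lemma 2.** *The function $\chi$ decreases strictly from $1$ to $2/\pi$. For $0\le t<v$,*

$$
\frac{F(t,v)}{Q(v)-F(t,v)}\le\chi(v)\,\frac{t}{v-t}. \tag{S7}
$$

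*Proof.* Put $h=\sqrt vZ$. Differentiation gives

$$
v\frac{\chi'}{\chi}=\mathbb E_1\frac{2h}{\sinh2h}-\mathbb E_2\frac{2h}{\sinh2h},
$$

where $\mathbb E_1$ and $\mathbb E_2$ reweight the law of $h$ by $h\tanh h$ and $\tanh^2h$, respectively. The ratio $h/\tanh h$ of these weights increases with $|h|$, whereas $2h/\sinh2h$ decreases. Chebyshev's covariance inequality gives $\chi'<0$. The two limits follow by dominated convergence.

Put $r=t/v$. The Hermite expansion gives $F/Q=\sum_{n\text{ odd}}p_nr^n$, with $p_n\ge0$, $\sum_np_n=1$ and $p_1=\chi$. Hence $F/Q\le\chi r+(1-\chi)r^3$, and

$$
\frac F{Q-F}\le\frac r{1-r}\cdot\frac{\chi+(1-\chi)r^2}{1+(1-\chi)(r+r^2)} .
$$

The last factor is at most $\chi$ if $r\le\chi(1+r)$. This holds because $\chi>1/2$. ∎

Since $\chi(\hat\rho^2q)=\alpha^2\hat\rho^2$, we have $\alpha\hat\rho<1$ and

$$
\lambda^2=\chi(\hat\rho^2q)\,(1+g^2/\hat\rho^2).
$$

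This decreases strictly from $1+g^2$ to $2/\pi$ as $\hat\rho$ runs over $(1,\infty)$. The stated properties of $\rho_*$ follow.

### A. Merging above the threshold

For $a=1$ and Gaussian $\boldsymbol b$, the diagonal of (S1) closes:

$$
t_k=\rho_k^2c_k+|\boldsymbol s_k|^2,\quad v_k=t_k+\rho_k^2d_k,\quad c_{k+1}=F(t_k,v_k),\quad c_{k+1}+d_{k+1}=Q(v_k). \tag{S8}
$$

Let $\omega_k=c_k/d_k$. For $k\ge T_0$, admissibility and (S7) give

$$
\omega_{k+1}\le\chi(v_k)(1+g^2/\hat\rho^2)\,\omega_k .
$$

Since $v_k\ge\hat\rho^2(c_k+d_k)$, the sequence $c_k+d_k$ dominates a positive orbit of $x\mapsto Q(\hat\rho^2x)$. Hence $\liminf_k(c_k+d_k)\ge q$ and $\liminf_kv_k\ge\hat\rho^2q$, uniformly over admissible inputs.

The multiplier of $\omega_k$ is therefore at most $\vartheta^2$ after a time independent of the input. So $c_k\le\omega_k\le C\vartheta^{2k}$ and $\liminf_kd_k\ge q$. Lemma 1 proves Theorem 2(i).

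### B. Separation below the threshold

Choose $g'<g$ with $\lambda(\hat\rho,g')>1$, and put $r=\hat\rho/\sqrt{\hat\rho^2+g'^2}$. Use only the first output channel, with

$$
\sigma z=\langle\boldsymbol w,\boldsymbol x\rangle,\qquad \boldsymbol w=g'\sqrt{1-r^2}\sum_{j\ge0}r^jW^j\boldsymbol w_{\rm in}.
$$

By the bound on powers in Sec. I, this series w.h.p. converges at a geometric rate independent of $N$. In the master theorem, the vectors $W^j\boldsymbol w_{\rm in}$ become independent standard normal variables, so $\|\boldsymbol w\|\to g'$. Set $\boldsymbol w=0$ on the exceptional event where the series diverges or $\|\boldsymbol w\|>g$.

Prime with one step of input $s_0>0$. Let $R_k(j)=\lim\langle W^j\boldsymbol w_{\rm in},\boldsymbol x_k\rangle$, so that $R_0=0$. Gaussian integration by parts gives

$$
R_{k+1}(0)=(1-Q(v_k))s_k,\qquad R_{k+1}(j+1)=(1-Q(v_k))\rho_kR_k(j).
$$

Summing with the weights of $\boldsymbol w$, we obtain $s_1>0$ and, for $k\ge1$,

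$$
s_{k+1}=(1-Q(v_k))\sqrt{\hat\rho^2+g'^2}\;s_k,\qquad v_k=\hat\rho^2Q(v_{k-1})+s_k^2 .
$$

The multiplier of $s_k$ is bounded below by a positive constant, because $v_k\le\hat\rho^2+g^2$. It equals $\lambda(\hat\rho,g')>1$ at $v_k=\hat\rho^2q$ and decreases in $v_k$.

Since $q$ is attracting, there are $\epsilon>0$ and $M$ such that the multiplier exceeds one whenever the last $M$ values of $s$ are below $\epsilon$. During any excursion below $\epsilon$, the sequence can therefore decrease for at most $M$ steps. Thus $\inf_ks_k>0$. The inequality $g\delta_k\ge s_k-o(1)$ proves Theorem 2(ii). ∎

## V. Single Orbits of Finite Networks

We use Gaussian conditioning [19]. Let $V=\{0\}$ in this section. In Sec. VI, $V$ will be the span of the training states. Let $P_k$ project onto $V+\operatorname{span}(\boldsymbol x_0,\dots,\boldsymbol x_{k-1})$, and write

$$
\boldsymbol x_k=P_k\boldsymbol x_k+\sqrt{d_k}\,\boldsymbol e_k,\qquad c_k=\|P_k\boldsymbol x_k\|^2,\qquad \boldsymbol\gamma_k=W\boldsymbol e_k .
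$$

Here $\boldsymbol e_k$ is a unit vector orthogonal to the range of $P_k$. From now on, $c_k$ and $d_k$ denote these finite-$N$ quantities, and $t_k,v_k$ are defined from them as in (S8).

Let $\mathcal F_k$ be generated by $\boldsymbol x_0$, $W_{\rm in}$, $W|_V$ and $\boldsymbol\gamma_0,\dots,\boldsymbol\gamma_{k-1}$. Suppose that $\boldsymbol s_k$ is bounded and $\mathcal F_k$-measurable. By rotation invariance, $\boldsymbol\gamma_k$ is standard Gaussian and independent of $\mathcal F_k$.

Collect the columns of $W_{\rm in}$, the images under $W$ of the Gram–Schmidt basis of $V$, and $\boldsymbol\gamma_0,\dots,\boldsymbol\gamma_{T-1}$ into a matrix $\Gamma$. Its entries are independent standard normal variables. We have

$$
\boldsymbol x_{k+1}=\tanh(\boldsymbol f_k+\rho_k\sqrt{d_k}\,\boldsymbol\gamma_k)=M_{\rho_k^2d_k}(\boldsymbol f_k)+\boldsymbol\zeta_k, \tag{S9}
$$

where $\boldsymbol f_k=\rho_kWP_k\boldsymbol x_k+W_{\rm in}\boldsymbol s_k=\Gamma\theta_k$ with $|\theta_k|^2=t_k$. Given $\mathcal F_k$, the coordinates of $\boldsymbol\zeta_k$ are independent, centered and bounded.

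**Lemma 3.** *For each $\varepsilon>0$ there is $c>0$ such that, for large $N$ and $T\le cN$, the following holds with probability at least $1-e^{-cN}$. For all $k<T$,*

$$
\big|\,\|\boldsymbol x_{k+1}\|^2-Q(v_k)\big|\le\varepsilon,\qquad c_{k+1}\le F(t_k,v_k)+\varepsilon. \tag{S10}
$$

*Proof.* For fixed $(\theta,d)$, Hoeffding's inequality shows that $\|M_d(\Gamma\theta)\|^2$ is within $\varepsilon$ of $\mathbb EM_d(|\theta|Z)^2$, except with probability $2e^{-2N\varepsilon^2}$. Outside an exponentially unlikely event, $\|\Gamma\|_{\rm op}\le2\sqrt N$, and both quantities are then Lipschitz in $(\theta,\sqrt d)$. A net of size $(C/\varepsilon)^{T+O(1)}$ makes the estimate uniform on bounded sets. The case $d=0$ gives the first claim.

For each $\mathcal F_k$-measurable unit vector $\boldsymbol e$, we have $\mathbb P(|\langle\boldsymbol e,\boldsymbol\zeta_k\rangle|>\varepsilon\mid\mathcal F_k)\le2e^{-N\varepsilon^2/2}$. The projection $P_{k+1}$ is $\mathcal F_k$-measurable, so a net of size $5^{T+O(1)}$ gives $\|P_{k+1}\boldsymbol\zeta_k\|\le2\varepsilon$. By (S9), $\sqrt{c_{k+1}}\le\|M_{\rho_k^2d_k}(\boldsymbol f_k)\|+2\varepsilon$. Reducing $\varepsilon$ gives the second claim. ∎

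*Proof of Theorem 3.* All possible inputs lie in a fixed ball. Changing each input by at most $e^{-CT}/N$ changes the first $T$ states by $O(1/N)$. For $T=c\sqrt N$, a net of input sequences with this mesh has at most $e^{C'T^2}$ elements. If $c$ is small, (S10) holds for all of them, except with exponentially small probability. We may also assume $\|\boldsymbol x_0\|^2\ge1/4$.

Given any readout, replace its orbit by the orbit driven by the nearest sequence in the net. Put $\iota_k=|\sigma W_{\rm out}^\top\boldsymbol e_k|\le g$. For $k\ge T_0$, condition (3) and Bessel's inequality give

$$
|\boldsymbol s_k|\le g\sqrt{c_k}+\iota_k\sqrt{d_k}+o(1),\qquad \sum_k\iota_k^2\le Dg^2. \tag{S11}
$$

Fix $\vartheta\in(\lambda,1)$ and $q'<q$ with $\chi(\hat\rho^2q')(1+g^2/\hat\rho^2)\le\vartheta^2$. By (S10), $\|\boldsymbol x_{k+1}\|^2\ge Q(\rho_k^2\|\boldsymbol x_k\|^2)-\varepsilon$. Hence $\|\boldsymbol x_k\|^2\ge q'$ for all $k\ge k_1$, where $k_1\ge T_0$ is independent of small $\varepsilon$.

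Also, $d_{k+1}\ge Q(v_k)-F(t_k,v_k)-2\varepsilon$, and $Q-F$ is bounded below whenever $d_k$ is. So $d_{k_1}$ has a positive lower bound independent of small $\varepsilon$.

Let $\omega_k=c_k/d_k$ and $k\ge k_1$. While $\omega_k$ stays below any fixed bound, $d_k\ge q'/(1+\omega_k)$ is bounded below. Equations (S7), (S10) and (S11) then give

$$
\sqrt{\omega_{k+1}}\le\vartheta\sqrt{\omega_k}+\iota_k+\varepsilon',
$$

where $\varepsilon'\to0$ as $\varepsilon\to0$ and $N\to\infty$. For $\varepsilon'\le1$, this inequality maintains $\sqrt{\omega_k}\le\sqrt{\omega_{k_1}}+(g+1)/(1-\vartheta)$. By induction it therefore holds up to time $T$.

By Young's inequality, $\sqrt{\omega_k}$ is at most $\varepsilon'/(1-\vartheta)$ plus a sequence whose $\ell^2$ norm is bounded independently of $\varepsilon$. Finally,

$$
|\langle\boldsymbol v,\boldsymbol x_k\rangle|\le\sqrt{\omega_k}+|\langle\boldsymbol v,\boldsymbol e_k\rangle|,\qquad \sum_k\langle\boldsymbol v,\boldsymbol e_k\rangle^2\le1 .
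$$

Choose $\varepsilon'/(1-\vartheta)<\epsilon/2$ and count the large terms. Only $\epsilon<1$ matters, so the first $k_1$ steps can be absorbed into $K$. ∎

## VI. Sign Reversals and Residence Time

### A. The matrix $A$

For $\boldsymbol x\in V$ with overlap vector $\boldsymbol m$, let $A_N\boldsymbol m$ be the overlap vector of $\alpha(\hat\rho W\boldsymbol x+W_{\rm in}B_N^\top\boldsymbol m)$. The matrix $A_N$ is $\mathcal F_0$-measurable. The master theorem and Gaussian integration by parts give

$$
\langle\tilde{\boldsymbol x}_j,W\tilde{\boldsymbol x}_i\rangle\to(1-\tilde C_{jj})\tilde\rho_j\tilde C_{j^-i},\qquad \langle\tilde{\boldsymbol x}_j,W_{\rm in}\boldsymbol s\rangle\to(1-\tilde C_{jj})\,\sigma\tilde{\boldsymbol u}_j\cdot\boldsymbol s .
$$

Hence $A_N\to A$. The vector defining $A_N\boldsymbol m$ has norm at most $(\lambda+o(1))\|\boldsymbol x\|$. So $A$ has operator norm at most $\lambda$ with respect to the norm $(\boldsymbol m^\top\tilde C^{-1}\boldsymbol m)^{1/2}$.

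Together with Theorem 2, applied with a slightly larger gain, this verifies the hypotheses when $\hat\rho>\rho_*(g)$. If $T_0=0$, then $\delta_k=0$ by symmetry.

### B. Descent to the scale $N^{-1/2}$

Let $\boldsymbol m_k$ be the overlap vector of $\boldsymbol x_k$, and put $y_k=\sqrt{c_k}$ and $\varepsilon_k=|\,\|\boldsymbol x_k\|^2-q|$. The inputs are $\mathcal F_k$-measurable, so Lemma 3 applies directly.

We have $c_0=o(1)$, and $F$ increases in $t$. Comparing (S10) with (S8) and using (S2) gives $y_k\le\delta_k+o(1)$ for each fixed $k$. Merging also makes the inputs small, so $\|\boldsymbol x_k\|^2$ approaches the attracting value $q$. At a sufficiently large fixed time, $y_k$ and $\varepsilon_k$ are therefore as small as we wish, with probability as close to one as we wish.

Take $T=2k_N$, and let $\tilde O$ hide powers of $\log N$. The following estimates hold w.h.p. for all $k<T$:

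- The empirical mixed moments of the columns of $\Gamma$, up to order four, are within $\tilde O(N^{-1/2})$ of their means. Thus $\|\boldsymbol f_k\|^2=(1+o(1))t_k$, and the coordinatewise square of $\boldsymbol f_k$ has norm $O(t_k)$.
- We have $\langle\tilde{\boldsymbol x}_j,\boldsymbol\gamma_k\rangle=\tilde O(N^{-1/2})$, by the Gaussian tail bound.
- The quantities $\|P_{k+1}\boldsymbol\zeta_k\|$ and $\|\boldsymbol x_{k+1}\|^2-Q(v_k)$ are $\tilde O(N^{-1/2})$, by the proof of Lemma 3 with this smaller $T$.

Let $k\ge T_0$. Then $|\boldsymbol m_k|=O(y_k)$ and $t_k=O(y_k^2)$. Since $M_d(x)=(1-Q(d))x+O(x^2)$, equation (S9) gives, in norm,

$$
\boldsymbol x_{k+1}=\alpha\boldsymbol f_k+\boldsymbol\zeta_k+O(y_k^2+\varepsilon_k^2).
$$

Let $\boldsymbol\nu_k=\tilde O(N^{-1/2})$ be the overlap vector of $\boldsymbol\zeta_k$. Taking overlaps, projecting with $P_{k+1}$, and expanding $Q$ give, respectively,

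$$
\begin{aligned}
\boldsymbol m_{k+1}&=A_N\boldsymbol m_k+\boldsymbol\nu_k+O(y_k^2+\varepsilon_k^2)+\tilde O(N^{-1/2})\,y_k,\\
y_{k+1}&\le(\alpha\hat\rho+o(1))y_k+C|\boldsymbol m_k|+O(y_k^2+\varepsilon_k^2)+\tilde O(N^{-1/2}),\\
\varepsilon_{k+1}&\le\hat\rho^2Q'(\hat\rho^2q)\,\varepsilon_k+O(y_k^2+\varepsilon_k^2)+\tilde O(N^{-1/2}).
\end{aligned}\tag{S12}
$$

By Sec. IV, both $\alpha\hat\rho$ and $\hat\rho^2Q'(\hat\rho^2q)$ are below one. Choose a norm $|\cdot|_*$ in which $A$ contracts, and set $U_k=|\boldsymbol m_k|_*+\kappa y_k+\varepsilon_k$ with $\kappa>0$ small. Then, for some $\vartheta_1<1$,

$$
U_{k+1}\le\vartheta_1U_k+CU_k^2+\tilde O(N^{-1/2}).
$$

Since $U_k$ is small at some fixed time, $U_k=\tilde O(N^{-1/2})$ for $k_N/2\le k\le T$.

### C. The limiting process

On this time interval, the first line of (S12) becomes

$$
\sqrt N\boldsymbol m_{k+1}=A_N\sqrt N\boldsymbol m_k+\sqrt N\boldsymbol\nu_k+\tilde O(N^{-1/2}).
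$$

Given $\mathcal F_k$, the vector $\sqrt N\boldsymbol\nu_k$ is a sum of independent centered terms of size $O(N^{-1/2})$. The $i$th coordinate of $\boldsymbol\zeta_k$ has conditional variance $Q(\hat\rho^2d_k)+O(|f_{k,i}|)$. The conditional covariance of $\sqrt N\boldsymbol\nu_k$ therefore tends to $q\tilde C$.

By the Lindeberg theorem, its conditional characteristic function converges in probability to that of $\mathcal N(0,q\tilde C)$. Conditioning successively shows that any fixed number of consecutive terms converge to independent copies.

Now unroll the recursion back to time $\lceil k_N/2\rceil$. The initial term and the accumulated errors vanish. The $\sqrt N\boldsymbol\nu_k$ are martingale differences of bounded variance. On the event that $A_N$ contracts, terms more than $J$ steps old thus contribute $O(\vartheta_1^J)$ in $L^2$. Letting $N\to\infty$ and then $J\to\infty$ proves (i).

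Two centered jointly Gaussian variables with correlation $R$ have opposite signs with probability $\arccos(R)/\pi$, by Sheppard's formula. Here $|R|<1$, because $B_i^\top\tilde CB_i>0$. The limiting process is ergodic, so this probability is also the frequency of its sign changes. This proves (ii).

### D. The critical exponent

Near $\hat\rho_c$, let $\mu$ be the simple eigenvalue close to one. Let $\boldsymbol r$ and $\boldsymbol l$ be its right and left eigenvectors, with $\boldsymbol l^\top\boldsymbol r=1$. Summing $\Sigma=q\sum_{j\ge0}A^j\tilde C(A^\top)^j$ gives

$$
\Sigma=\frac{q\,\boldsymbol l^\top\tilde C\boldsymbol l}{1-\mu^2}\,\boldsymbol r\boldsymbol r^\top+\Sigma',
$$

where $\Sigma'$ has a finite limit at $\hat\rho_c$.

If $B^\top\boldsymbol r=0$ at $\hat\rho_c$, then (7) would make $\boldsymbol r$ a nonzero fixed vector of a strictly triangular matrix, which is impossible. Hence $B_i^\top\boldsymbol r\ne0$ for some $i$. The variance of this output is asymptotic to a positive multiple of $(\hat\rho-\hat\rho_c)^{-1}$.

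The variance of its one-step increment is

$$
qB_i^\top\tilde CB_i+B_i^\top(A-I)\Sigma(A-I)^\top B_i,
$$

which has a finite positive limit. The ratio of this variance to that of the output is $2(1-R)$. So $1-R$ is asymptotic to a positive multiple of $\hat\rho-\hat\rho_c$. Since $\arccos R\sim\sqrt{2(1-R)}$, this proves (iii). ∎

As an example, take $n=D=1$ and $\tilde u_1=1$, with the minimum-norm readout for the target $1$. Then $B=\sigma/Q(\sigma^2)$ and

$$
A=\alpha\,\frac{\sigma^2(1-Q(\sigma^2))}{Q(\sigma^2)}=\alpha\,\frac{\mathbb E[\sigma Z\tanh\sigma Z]}{\mathbb E\tanh^2\sigma Z}.
$$

The fraction exceeds one, and $\alpha$ decreases from $1$ to $0$ with negative derivative. The hypothesis of (iii) therefore holds at a unique $\hat\rho_c>1$ for every $\sigma>0$.
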